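\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{condc}{Condition (C)}
\newtheorem*{condr}{Condition (R)}
\newtheorem*{condkr}{Condition (KR)}

\newcommand{\pimax}{\pi^{\max}}
\newcommand{\pimin}{\pi^{\min}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sPi}{\mathsf{\Pi}}

\begin{document}

\title[A short solution to Blackwell's problem]{A short solution to Blackwell's unique ergodicity problem for hidden Markov chains}
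\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chigansky and van Handel characterized the ergodic hidden Markov chains on a finite or countable set whose filter has exactly one invariant measure. We give a short, self-contained proof of their characterization, including the necessity of the rank one condition of Kochman and Reeds. The proof rests on two applications of the triangle inequality. It also shows that their contraction condition remains necessary when the observation space is uncountable.
\end{abstract}

\maketitle

\section{Introduction}

When a Markov chain $(X_n)$ is seen only through observations $(Y_n)$, the conditional law of $X_n$ given $Y_1,\ldots,Y_n$ evolves as a second Markov chain, called the filter. Blackwell \cite{Bla57} expressed the entropy rate of the observations as an integral against an invariant measure of the filter, and conjectured that this measure is unique whenever $(X_n)$ is irreducible. The conjecture is false \cite{Kai75}, and the exact conditions for uniqueness were found only half a century later, by Chigansky and van Handel \cite{CvH10}. Our aim is to give a simpler proof of their result.

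\subsection{The sufficient conditions of Kaijser, Kochman and Reeds}

The filter is computed by multiplying nonnegative matrices, one for each observation, and normalizing. For finite aperiodic chains, Kaijser \cite{Kai75} obtained uniqueness when the support of some product is a nonempty rectangle. Kochman and Reeds \cite{KR06} used the theory of equicontinuous Markov chains to show that it is enough for rescaled products to approach a rank one matrix [Condition (KR) below]. Kaijser later treated countable \cite{Kai11} and more general \cite{Kai13} state spaces by means of ergodic theorems for chains on metric spaces. All of these are proofs of sufficiency.

\subsection{The solution of Chigansky and van Handel}

The only proof of a full characterization known to us is the one in \cite{CvH10}. It shows that a contraction property, Condition (C), is sufficient, that it is necessary for countably valued observations, and that Condition (KR) is necessary and sufficient for finite chains.

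Following Kunita \cite{Kun71}, that proof compares two stationary versions $\pimin$ and $\pimax$ of the filter. Most of the work goes into three steps.
\begin{enumerate}
\item[(i)] The identity $\pimax=\pimin$ implies uniqueness and convergence in law. This uses the convex ordering, the Feller property and a tightness criterion for random measures.
\item[(ii)] The distance $\|\pimax_n-\pimin_n\|$ converges almost surely. This uses a representation of the filtering error adapted from \cite{vH09}, a truncation and Hunt's lemma. The limit is then identified along a sequence of stopping times.
\item[(iii)] Uniqueness implies pathwise stability of the filter. From this, (C) is extracted by Egorov's theorem, and (KR) by an analysis of mutually singular observation laws.
\end{enumerate}

\subsection{Contributions of this paper}

We replace these steps by two inequalities.

The first, \eqref{eq:rank}, bounds the dependence of the filter on its initial value $\mu$ by a quantity that is \emph{linear} in $\mu$ and measures how far a matrix product is from rank one. Linearity reduces (i) to the convergence theorem for the hidden chain. The same quantity gives both necessity statements in (iii), since a function with small mean must be small somewhere.

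The second, \eqref{eq:ray}, says that the distance from the true filter to the \emph{ray} spanned by any other filter is a supermartingale. A bounded stationary supermartingale is constant in time, and this replaces (ii).

We obtain Theorems 2.6 and 2.7 of \cite{CvH10} in full, and slightly more. Condition (C) is necessary for every Polish observation space. It is also equivalent to a weighted rank one condition, (R), which makes sense on countable state spaces. Whether Kaijser's countable versions of (KR), or some variant, characterize uniqueness was asked in \cite[Section 6.1]{CvH10}. Condition (R) is such a variant; we do not decide whether Kaijser's own conditions are necessary.

Several ingredients are borrowed, although we prove all of them. The two stationary filters are Kunita's device. From \cite{CvH10} we take the martingale arguments for Lemma \ref{lem:basic}, the comparison of second moments in Theorem \ref{thm:erg}, the event used in Section \ref{sec:suff}, and the idea of verifying (C) on a half-space. Lipschitz test functions, barycenters and the bound \eqref{eq:contr} are used by Kaijser \cite{Kai11}, and an estimate affine in the initial value appears in \cite[equation (3)]{KR06}. The closest relative of \eqref{eq:ray} that we know, and its motivation, is Rouchon's theorem \cite{Rou11} that the fidelity between a quantum state and its filter is a submartingale.

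\subsection{Organization of the paper}

Section \ref{sec:prelim} describes the model and states the two theorems. Section \ref{sec:erg} proves the two inequalities and draws their consequences. The theorems follow in Sections \ref{sec:count} and \ref{sec:finite}. Two routine lemmas are proved in the Appendix.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{The model and standing assumptions}

The setting is that of \cite{CvH10}. Let $E$ be finite or countable, and let $F$ be a Polish space with a $\sigma$-finite Borel measure $\varphi$. Measures on $E$ are row vectors, with the $\ell^1$ norm $\|\cdot\|$, and functions on $E$ are column vectors. We write $\cP(S)$ for the probability measures on a space $S$ and $\Rightarrow$ for weak convergence. On $\cP(E)$, weak, coordinatewise and norm convergence agree by Scheff\'e's lemma.

We are given a measurable map $M\colon F\to\mathbb{R}_+^{E\times E}$ such that
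\begin{itemize}
\item $P=\int M(y)\,\varphi(dy)$ is an irreducible, positive recurrent transition matrix;
\item the vector of row sums $M(y)1$ is bounded for $\varphi$-a.e.\ $y$.
\end{itemize}
We set $M(y)=0$ on the exceptional null set, which is empty if $E$ is finite. This affects none of the statements below, and makes every $M(y)$ a bounded operator on $\ell^1$. The invariant law of $P$ is denoted by $\lambda$; all its entries are positive.

For a word $w=(y_1,\ldots,y_n)$, put $M(w)=M(y_1)\cdots M(y_n)$ and $dw=\varphi^{\otimes n}(dw)$. Then $\int_{F^n}M(w)1\,dw=1$. In particular,
\begin{equation}\label{eq:contr}
\int\|vM(y)\|\,\varphi(dy)\le\|v\|\qquad\text{for all }v\in\ell^1(E).
\end{equation}

Let $(X_n,Y_n)_{n\in\mathbb{Z}}$ be the stationary Markov chain with $X_0\sim\lambda$ that moves from $(i,y')$ to $(j,dy)$ with probability $M(y)_{ij}\,\varphi(dy)$. It is realized on its path space, with law $\PP$ and left shift $\Theta$. We write $Y_{m:n}=(Y_m,\ldots,Y_n)$ and
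\[
\cF^Y_n=\sigma\{Y_k:k\le n\},\qquad
\cG_{m,n}=\sigma\{X_k:k\le m\}\vee\cF^Y_n,\qquad
\cG_{-\infty,n}=\bigcap_{m\le n}\cG_{m,n}.
\]

Beyond basic measure theory, we use three textbook facts \cite{Dud02,Nor97}.
\begin{itemize}
\item Conditional expectations of a bounded random variable along a monotone sequence of $\sigma$-fields converge a.s.\ to its conditional expectation given the limiting $\sigma$-field.
\item For $\mu\in\cP(E)$ we have $K^{-1}\sum_{k=1}^K\mu P^k\to\lambda$, and $\mu P^K\to\lambda$ if $P$ is aperiodic.
\item Weak convergence on a separable metric space can be tested on bounded Lipschitz functions.
\end{itemize}

\subsection{Nonlinear filtering}

For a nonnegative $v\in\ell^1(E)$, let $[v]=v/\|v\|$, with the convention $[0]=\lambda$. The transition kernel $\sPi$ of the filter is defined by the case $n=1$ of
\begin{equation}\label{eq:kernel}
\sPi^nf(\mu)=\int_{F^n}f([\mu M(w)])\,\mu M(w)1\,dw,\qquad\mu\in\cP(E),
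\end{equation}
and the general case follows by induction. The filter is \emph{uniquely ergodic} if exactly one $\sM\in\cP(\cP(E))$ satisfies $\sM\sPi=\sM$. The barycenter of $\sN\in\cP(\cP(E))$ is $b(\sN)=\int\mu\,\sN(d\mu)$. Taking $f$ linear in \eqref{eq:kernel} gives $b(\sN\sPi)=b(\sN)P$.

Let $m<n$, let $\cH\subset\cG_{m,m}$ be a $\sigma$-field, and put $\mu=\PP(X_m\in\cdot\,|\cH)$. The Markov property gives $\PP(Y_{m+1:n}\in dw,\,X_n=j\,|\cH)=(\mu M(w))_j\,dw$. Hence we have Bayes' formula
\begin{equation}\label{eq:bayes}
\begin{aligned}
\PP(Y_{m+1:n}\in dw\,|\cH)&=\mu M(w)1\,dw,\\
\PP(X_n\in\cdot\,|\cH\vee\sigma\{Y_{m+1:n}\})&=[\mu M(Y_{m+1:n})].
\end{aligned}
\end{equation}
The first line shows that $\mu M(Y_{m+1:n})\ne0$ a.s.

The two stationary filters are
\[
\pimin_n=\PP(X_n\in\cdot\,|\cF^Y_n),\qquad
\pimax_n=\PP(X_n\in\cdot\,|\cG_{-\infty,n}).
\]
As $\cF^Y_n\subset\cG_{-\infty,n}$, both are $\cG_{-\infty,n}$-measurable, and
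\begin{equation}\label{eq:tower}
\EE(\pimax_0|\cF^Y_0)=\pimin_0,\qquad \EE(\pimin_0)=\lambda.
\end{equation}
The next two lemmas are standard. Their proofs are in the Appendix.

\begin{lem}\label{lem:basic}
Let $\pi$ stand for either $\pimin$ or $\pimax$.
\begin{enumerate}
\item[(a)] $\pi_n=\pi_0\circ\Theta^n=[\pi_0M(Y_{1:n})]$ a.s.\ for all $n\ge1$.
\item[(b)] The law of $\pi_0$ is invariant for $\sPi$.
\item[(c)] $\EE\|[\delta_{X_0}M(Y_{1:n})]-[\lambda M(Y_{1:n})]\|\to\EE\|\pimax_0-\pimin_0\|$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:const}
Let $Z$ be a bounded random variable.
\begin{enumerate}
\item[(a)] If $Z'$ is $\cH$-measurable, has the law of $Z$, and satisfies $\EE(Z|\cH)\le Z'$, then $Z=Z'$ a.s.
\item[(b)] If $Z$ is $\cG_{0,0}$-measurable and $Z\circ\Theta=Z$ a.s., then $Z$ is a.s.\ constant.
\end{enumerate}
\end{lem}

\subsection{Main results}

The first condition is that of Chigansky and van Handel.

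\begin{condc}
To each $\varepsilon>0$ correspond $N\ge1$ and Borel sets $\cS\subset\cP(E)$, $\cO\subset F^N$ with these properties:
\begin{enumerate}
\item $\PP(\pimin_0\in\cS,\ \pimax_0\in\cS)>0$ and $\varphi^{\otimes N}(\cO)>0$;
\item $\mu M(w)1>0$ whenever $\mu\in\cS$ and $w\in\cO$;
\item $\|[\mu M(w)]-[\nu M(w)]\|<\varepsilon$ whenever $\mu,\nu\in\cS$ and $w\in\cO$.
\end{enumerate}
\end{condc}

To state the second, we compare a nonnegative matrix $A$ having bounded row sums with the matrix $(A1)[\lambda A]$, whose rank is at most one. The errors in the individual rows form a column vector $e(A)$:
\[
e(A)_i=\|\delta_iA-(A1)_i\,[\lambda A]\|,\qquad 0\le e(A)\le 2A1.
\]

\begin{condr}
For each $\varepsilon>0$ there is an $N\ge1$ such that the set
\[
W_{N,\varepsilon}=\{w\in F^N:\lambda e(M(w))<\varepsilon\,\lambda M(w)1\}
\]
has positive $\varphi^{\otimes N}$-measure.
\end{condr}

\begin{thm}\label{thm:count}
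Unique ergodicity of the filter, Condition \textup{(C)} and Condition \textup{(R)} are equivalent. When they hold, the invariant measure $\sM$ satisfies, for every $\sM_0\in\cP(\cP(E))$ and as $K\to\infty$,
\begin{equation}\label{eq:conv}
\frac1K\sum_{k=1}^K\sM_0\sPi^k\Rightarrow\sM,
\qquad\text{and}\qquad
\sM_0\sPi^K\Rightarrow\sM\quad\text{if $P$ is aperiodic.}
\end{equation}
\end{thm}

This contains \cite[Theorem 2.6]{CvH10}, where the necessity of (C) is proved for finite or countable $F$. For finite $E$ we also have the condition of Kochman and Reeds.

\begin{condkr}
Some matrix of rank one lies in the closure of the cone
\[
\{cM(w):c\ge0,\ w\in F^n,\ n\ge1\}.
\]
\end{condkr}

\begin{thm}\label{thm:finite}
Let $E$ be finite, let $M$ be continuous, and let $\varphi$ charge every nonempty open subset of $F$. Then unique ergodicity of the filter, Condition \textup{(KR)} and Condition \textup{(C)} are equivalent, and each implies \eqref{eq:conv}.
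\end{thm}

The hypotheses cover both cases of \cite[Theorem 2.7]{CvH10}: a finite or countable $F$ with the discrete topology and counting measure, and $F=\mathbb{R}^d$ with Lebesgue measure and continuous $M$.

\section{Ergodic theory of the filter from two inequalities}\label{sec:erg}

\subsection{A linear bound}

For $\mu\in\cP(E)$ and $A$ as above, the triangle inequality gives
\begin{equation}\label{eq:rank}
(\mu A1)\,\|[\mu A]-[\lambda A]\|
=\Bigl\|\sum_i\mu_i\bigl(\delta_iA-(A1)_i[\lambda A]\bigr)\Bigr\|
\le\mu e(A),
\end{equation}
with equality when $\mu$ is a point mass. Define the column vector
\[
e_n=\int_{F^n}e(M(w))\,dw,\qquad 0\le e_n\le2.
\]
The pair $(X_0,Y_{1:n})$ has law $\lambda_i\,(M(w)1)_i\,dw$. Thus the equality case of \eqref{eq:rank} and Lemma \ref{lem:basic}(c) show that
\begin{equation}\label{eq:limit}
\lambda e_n=\EE\|[\delta_{X_0}M(Y_{1:n})]-[\lambda M(Y_{1:n})]\|
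\longrightarrow\EE\|\pimax_0-\pimin_0\|.
\end{equation}

\begin{thm}\label{thm:erg}
The following are equivalent, and they imply \eqref{eq:conv}:
\begin{enumerate}
\item the filter is uniquely ergodic;
\item $\pimax_0=\pimin_0$ a.s.;
\item $\lambda e_n\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Under (1), $\pimax_0$ and $\pimin_0$ have the same law by Lemma \ref{lem:basic}(b). Then \eqref{eq:tower} and Lemma \ref{lem:const}(a), applied to each coordinate, give (2). By \eqref{eq:limit}, (2) implies (3).

Assume (3). Let $\sM$ be the law of $\pimin_0$, which is invariant and has barycenter $\lambda$. Fix a $1$-Lipschitz function $f\colon\cP(E)\to[-1,1]$ and define the column vector
\[
u_n=\int_{F^n}f([\lambda M(w)])\,M(w)1\,dw,\qquad |u_n|\le1.
\]
By \eqref{eq:kernel} and \eqref{eq:rank}, we have $|\sPi^nf(\mu)-\mu u_n|\le\mu e_n$ for every $\mu$. Integration against any $\sN\in\cP(\cP(E))$ yields
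\[
|\sN\sPi^nf-b(\sN)u_n|\le b(\sN)e_n.
\]
In particular $|\sM f-\lambda u_n|\le\lambda e_n$. Combining the two bounds, we obtain
\begin{equation}\label{eq:quant}
|\sN\sPi^nf-\sM f|\le2\lambda e_n+3\|b(\sN)-\lambda\|.
\end{equation}

Apply this to $\sN_K=K^{-1}\sum_{k=1}^K\sM_0\sPi^k$. Here $b(\sN_K)=K^{-1}\sum_{k=1}^Kb(\sM_0)P^k\to\lambda$ and $|\sN_K\sPi^nf-\sN_Kf|\le2n/K$, so
\[
\limsup_{K\to\infty}|\sN_Kf-\sM f|\le2\lambda e_n.
\]
Letting $n\to\infty$ proves the first half of \eqref{eq:conv}. The second half follows in the same way from $\sN=\sM_0\sPi^{K-n}$, whose barycenter tends to $\lambda$ when $P$ is aperiodic. Finally, if $\sM_0$ is invariant, then \eqref{eq:conv} forces $\sM_0=\sM$. This is (1).
\end{proof}

\subsection{The distance to a ray}

For $\mu,\nu\in\cP(E)$, define
\[
D(\mu,\nu)=\inf_{t\ge0}\|\mu-t\nu\|.
\]
Rational $t$ suffice, so $D$ is measurable. Since $\|t\nu-\nu\|=|1-t|\le\|\mu-t\nu\|$, we have
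\begin{equation}\label{eq:compare}
D(\mu,\nu)\le\|\mu-\nu\|\le2D(\mu,\nu).
\end{equation}
Normalizing a nonzero vector does not change the ray it spans. Hence, for every $t\ge0$,
\[
(\mu M(y)1)\,D([\mu M(y)],[\nu M(y)])\le\|\mu M(y)-t\nu M(y)\|.
\]
This also holds when $\mu M(y)$ or $\nu M(y)$ vanishes, as $D\le1$. Integrating over $y$, applying \eqref{eq:contr} to $v=\mu-t\nu$, and taking the infimum over $t$, we get
\begin{equation}\label{eq:ray}
\int D([\mu M(y)],[\nu M(y)])\,\mu M(y)1\,\varphi(dy)\le D(\mu,\nu).
\end{equation}

\begin{thm}\label{thm:const}
There is a nonrandom $c\ge0$ such that $D(\pimax_n,\pimin_n)=c$ a.s.\ for all $n\ge0$.
\end{thm}

\begin{proof}
Put $D_n=D(\pimax_n,\pimin_n)$, so that $D_n=D_0\circ\Theta^n$ by Lemma \ref{lem:basic}(a). Given $\cG_{-\infty,0}$, both $\pimax_0$ and $\pimin_0$ are known, and $Y_1$ has density $\pimax_0M(y)1$ by \eqref{eq:bayes}. Lemma \ref{lem:basic}(a) and \eqref{eq:ray} therefore give
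\[
\EE(D_1|\cG_{-\infty,0})\le D_0.
\]
As $D_1$ and $D_0$ have the same law, they are a.s.\ equal by Lemma \ref{lem:const}(a). Thus $D_0$ is shift invariant, and Lemma \ref{lem:const}(b) shows that it is constant.
\end{proof}

\begin{rem}
Inequality \eqref{eq:ray} fails with $\|\mu-\nu\|$ in place of $D(\mu,\nu)$. Let $P$ permute $\{1,2,3,4\}$ cyclically, and let $Y_1$ be the parity of $X_0$. Then $\mu=(\frac12,\frac12,0,0)$ and $\nu=(\frac12,0,\frac14,\frac14)$ are at distance $1$, while their mean distance after one step is $\frac12\cdot\frac23+\frac12\cdot2=\frac43$.
\end{rem}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

We show that (C) implies unique ergodicity, that unique ergodicity implies (R), and that (R) implies (C). The convergence \eqref{eq:conv} is part of Theorem \ref{thm:erg}.

\subsection{Sufficiency of Condition (C)}\label{sec:suff}

Given $\varepsilon>0$, take $N,\cS,\cO$ from (C) and let $B=\{\pimin_0\in\cS,\ \pimax_0\in\cS\}$. By \eqref{eq:bayes} and properties (1) and (2),
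\[
\PP(B\cap\{Y_{1:N}\in\cO\})=\EE\Bigl(I_B\int_{\cO}\pimax_0M(w)1\,dw\Bigr)>0.
\]
Almost surely on this event, Theorem \ref{thm:const}, \eqref{eq:compare}, Lemma \ref{lem:basic}(a) and property (3) give
\[
c\le\|\pimax_N-\pimin_N\|<\varepsilon.
\]
Since $c$ is nonrandom and $\varepsilon$ is arbitrary, $c=0$. By \eqref{eq:compare} we have $\pimax_0=\pimin_0$ a.s., and the filter is uniquely ergodic by Theorem \ref{thm:erg}.

\subsection{Necessity of Condition (R)}

Let the filter be uniquely ergodic, and let $\varepsilon>0$. By Theorem \ref{thm:erg}, for large $N$,
\[
\int_{F^N}\lambda e(M(w))\,dw=\lambda e_N<\varepsilon=\int_{F^N}\varepsilon\,\lambda M(w)1\,dw.
\]
So $W_{N,\varepsilon}$ has positive measure.

\subsection{From Condition (R) to Condition (C)}

Given $\varepsilon>0$, take $N$ from (R). For each $w\in W_{N,\varepsilon}$, the column vector
\[
h(w)=\varepsilon M(w)1-e(M(w))
\]
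is bounded and satisfies $\lambda h(w)>0$. We first find a single bounded vector $g$ with $\lambda g>0$ such that
\[
\cO=\{w\in F^N:h(w)\ge g\}
\]
has positive measure. If $F$ is at most countable, take $g=h(w)$ for a word $w\in W_{N,\varepsilon}$ of positive mass. In general, consider the countable family of vectors with rational entries that are constant outside a finite set. Every bounded $h$ with $\lambda h>0$ dominates a member $g$ of this family with $\lambda g>0$: approximate $h$ from below on a large finite set, and use a fixed rational lower bound for $h$ elsewhere. Thus countably many sets of the required form cover $W_{N,\varepsilon}$, and one of them has positive measure.

Now let $\cS=\{\mu\in\cP(E):\mu g>0\}$. By \eqref{eq:tower},
\[
\EE\bigl(\pimax_0g\;I_{\{\pimin_0g>0\}}\bigr)=\EE\bigl((\pimin_0g)^+\bigr)\ge\lambda g>0.
\]
Hence $\pimin_0$ and $\pimax_0$ lie in $\cS$ together with positive probability, and property (1) holds. For $\mu\in\cS$ and $w\in\cO$ we have $\mu h(w)\ge\mu g>0$, that is,
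\[
0\le\mu e(M(w))<\varepsilon\,\mu M(w)1.
\]
This gives property (2). By \eqref{eq:rank} it also gives $\|[\mu M(w)]-[\lambda M(w)]\|<\varepsilon$, so property (3) holds with $2\varepsilon$ in place of $\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

By Theorem \ref{thm:count}, we need only show that (KR) and (R) are equivalent. On nonzero nonnegative matrices, the function
\[
r(A)=\frac{\lambda e(A)}{\lambda A1}
\]
is continuous and unchanged by positive scaling. It vanishes exactly when every row of $A$ is a multiple of $[\lambda A]$, that is, when $A$ has rank one. Since $E$ is finite and $\lambda$ is positive, the set $\{A\ge0:\lambda A1=1\}$ is compact. Consequently (KR) holds if and only if
\[
\inf\{r(M(w)):w\in F^N,\ N\ge1,\ M(w)\ne0\}=0.
\]
This says that for each $\varepsilon>0$, one of the sets
\[
W_{N,\varepsilon}=\{w\in F^N:M(w)\ne0,\ r(M(w))<\varepsilon\}
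\]
is nonempty. These sets are open because $M$ is continuous. By the assumption on $\varphi$, such a set is nonempty exactly when it has positive measure. So (KR) is equivalent to (R). \qed

\appendix
\section{Supplementary proofs}

\subsection{Proof of Lemma \ref{lem:basic}}

(a) The identity $\pi_n=\pi_0\circ\Theta^n$ holds because $\Theta^n$ preserves $\PP$ and pulls $\cF^Y_0$ and $\cG_{-\infty,0}$ back to $\cF^Y_n$ and $\cG_{-\infty,n}$. The recursion for $\pimin$ is \eqref{eq:bayes} with $m=0$ and $\cH=\cF^Y_0$. For $\pimax$, take $\cH=\cG_{-k,0}$ with $k\ge0$ to get
\[
\PP(X_n\in\cdot\,|\cG_{-k,n})=\bigl[\PP(X_0\in\cdot\,|\cG_{-k,0})\,M(Y_{1:n})\bigr].
\]
As $k\to\infty$, the two conditional laws converge a.s.\ to $\pimax_n$ and $\pimax_0$. The map $\mu\mapsto[\mu M(w)]$ is continuous wherever $\mu M(w)\ne0$, and $\pimax_0M(Y_{1:n})\ne0$ a.s.\ by \eqref{eq:bayes} with $\cH=\cG_{-\infty,0}$. So we may pass to the limit.

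(b) By \eqref{eq:bayes}, the conditional density of $Y_1$ given $\pi_0$ is $\pi_0M(y)1$. Thus (a) gives $\EE f(\pi_0)=\EE f(\pi_1)=\EE\,\sPi f(\pi_0)$ for bounded measurable $f$.

(c) Use \eqref{eq:bayes} between times $-n$ and $0$, once with $\cH=\cG_{-n,-n}$ and once with $\cH$ trivial. By stationarity, the expectation in question equals
\[
\EE\bigl\|\PP(X_0\in\cdot\,|\cG_{-n,0})-\PP(X_0\in\cdot\,|Y_{-n+1:0})\bigr\|.
\]
These conditional laws converge a.s.\ to $\pimax_0$ and $\pimin_0$, respectively, and bounded convergence applies. \qed

\subsection{Proof of Lemma \ref{lem:const}}

(a) Equality of the means forces $\EE(Z|\cH)=Z'$ a.s. Therefore $\EE((Z-Z')^2)=\EE(Z^2)-\EE(Z'^2)=0$.

(b) Given $\eta>0$, choose a bounded function $V$ of finitely many coordinates with $\EE|Z-V|<\eta$. By invariance, $\EE|Z-V\circ\Theta^k|<\eta$ for all $k\ge0$. As $Z$ is $\cG_{0,0}$-measurable, also
\[
\EE\bigl|Z-\EE(V\circ\Theta^k|\cG_{0,0})\bigr|<\eta.
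\]
For large $k$, the variable $V\circ\Theta^k$ involves only positive times, so this conditional expectation is a function of $X_0$. Since $\eta$ is arbitrary, $Z=\psi(X_0)$ a.s.\ for some $\psi$. Invariance now reads $\psi(X_0)=\psi(X_1)$ a.s., so $\psi(i)=\psi(j)$ whenever $P_{ij}>0$. By irreducibility, $\psi$ is constant. \qed

\end{document}
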